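\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\begin{center}
{\Large\textbf{Random walks and zeta values at negative odd integers}}

\vspace{8mm}

{\footnotesize \textbf{Keywords:} Wasserstein metric, cumulants, quadratic irrational, zeta function, large deviations}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60G50, 60F05, 60F10, 11K38, 11R42}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a random walk on $\R/\Z$ whose steps are integer multiples, with mean zero and finite variance, of a quadratic irrational $\alpha$. Borda found the leading terms of the mean and the variance of the squared quadratic Wasserstein distance from its empirical measure to the uniform measure. We find the asymptotics of the Laplace transform of the normalized squared distance in a fixed complex disc. The $k$th cumulant is governed by a zeta value of $\mathbb{Q}(\alpha)$ at $1-2k$. Under a moment condition which is necessary and sufficient, the remainder is bounded, and is asymptotically a periodic function of the logarithm of time. We deduce a Berry--Esseen theorem and large deviation estimates. For every Wasserstein metric of finite order we obtain the asymptotics of the mean and the variance, a central limit theorem and a strong law.
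\end{abstract}

\section{Introduction}

Borda \cite{BO} discovered that the equidistribution of certain random walks on the circle $\T=\R/\Z$ depends on special values of zeta functions of real quadratic fields: the value at $-1$ enters the mean of the squared distance from uniformity, and the value at $-3$ enters its variance. We show that this correspondence extends to all negative odd integers, and that it describes the distribution of the distance well into the range of large deviations.

Let $S_n=X_1+\cdots+X_n$, where the $X_n$ are i.i.d.\ and integer-valued. We write $\mu_N=N^{-1}\sum_{n=1}^N\delta_{S_n\alpha \bmod 1}$, we let $\lambda$ be the uniform measure on $\T$, and we put
\[ V_N=N\,W_{\T,2}^2(\mu_N,\lambda), \]
where $W_{\T,p}$ is the Wasserstein metric of order $p$. Our basic hypothesis is
\begin{equation}\label{hyp}
\E X_1=0,\qquad 0<\sigma^2=\E X_1^2<\infty,\qquad \gcd(\mathrm{supp}\,X_1)=1 .
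\end{equation}
The last condition is only a normalization. If the greatest common divisor is $L$, all results hold with $L\alpha$ and $\sigma/L$ in place of $\alpha$ and $\sigma$.

For a quadratic irrational $\alpha$, the main theorem of \cite{BO} states that $\E V_N\sim c_1(\alpha)\sigma^{-2}\log N$ and $\Var(V_N)\sim c_2(\alpha)\sigma^{-4}\log N$ with explicit constants. If $X_1$ has a finite moment of some order greater than $2$, it gives the remainders $O(1)$ and $O((\log\log N)^2)$, respectively.

Let $A=\Z+\Z\alpha$, and denote conjugation in $\mathbb{Q}(\alpha)$ by $\eta\mapsto\overline\eta$. Let $\varepsilon>1$ be the smallest totally positive unit with $\varepsilon A=A$. For small complex $z$ define
\begin{equation}\label{Lambda}
\Lambda_\alpha(z)=-\frac1{2\log\varepsilon}\sum_{\eta\in A\cap[1,\varepsilon)}\log\left(1-\frac{(\alpha-\overline\alpha)^2z}{2\pi^4(\eta\overline\eta)^2}\right)=\sum_{k=1}^\infty c_k(\alpha)\frac{z^k}{k!}.
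\end{equation}
All $c_k(\alpha)$ are positive, and the first two are the constants of \cite{BO}. We write $\kappa_k$ for the $k$th cumulant.

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\alpha$ be a quadratic irrational. There is $z_0>0$ such that no function $\E e^{zV_N}$ has a zero in the disc $|z|\le z_0$, and the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly in this disc, $\log\E e^{zV_N}=\Lambda_\alpha(z/\sigma^2)\log N+o(\log N)$.
\item[(ii)] If $\E(X_1^2\log(2+|X_1|))<\infty$, then uniformly in this disc,
\[ \log\E e^{zV_N}=\Lambda_\alpha(z/\sigma^2)\log N+\Psi(z,\log N)+o(1). \]
Here $\Psi(z,u)$ is continuous, holomorphic in $z$, and periodic in $u$ with period $2\log\varepsilon$. It is not constant in $u$.
\item[(iii)] If $\E(X_1^2\log(2+|X_1|))=\infty$, then $\kappa_k(V_N)-c_k(\alpha)\sigma^{-2k}\log N\to\infty$ for every $k\ge1$.
\end{enumerate}
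\end{thm}

By Cauchy's formula, (i) gives $\kappa_k(V_N)\sim c_k(\alpha)\sigma^{-2k}\log N$ for every $k$. In case (ii) we get
\begin{equation}\label{cumulants}
\kappa_k(V_N)=\frac{c_k(\alpha)}{\sigma^{2k}}\log N+\Psi_k(\log N)+o(1)
\end{equation}
with the continuous periodic functions $\Psi_k(u)=\partial_z^k\Psi(0,u)$. In particular,
\[ \Var\left(W_{\T,2}^2(\mu_N,\lambda)\right)=\frac{c_2(\alpha)}{\sigma^4}\cdot\frac{\log N}{N^2}+O\left(\frac1{N^2}\right)\quad\Longleftrightarrow\quad\E\left(X_1^2\log(2+|X_1|)\right)<\infty . \]
This removes the factor $(\log\log N)^2$ from the theorem of \cite{BO}, under the weakest possible moment condition. We will also see that for every $\alpha$ and $k$ there are walks with $\Psi_k\not\equiv0$, so the remainder cannot be reduced further.

At the golden ratio $\phi=(1+\sqrt5)/2$ the first three constants are
\[ c_1(\phi)=\frac{\sqrt5}{150\log\phi},\qquad c_2(\phi)=\frac{\sqrt5}{6750\log\phi},\qquad c_3(\phi)=\frac{67\sqrt5}{8859375\log\phi}. \]
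In general they are given by the zeta function $\zeta(A,s)$ of the module $A$, recalled in Section \ref{constsec}. The cases $k=1,2$ of the next formula are \cite[Theorem 2]{BO}.

\begin{thm}\label{constants}
Let $D$ be the discriminant of the minimal polynomial of $\alpha$ over $\Z$. For every $k\ge1$,
\[ c_k(\alpha)=\frac{2^{3k-2}(k-1)!}{((2k-1)!)^2}\cdot\frac{\zeta(A,1-2k)}{D^{k-1/2}\log\varepsilon}. \]
Two quadratic irrationals satisfy $c_k(\alpha)=c_k(\alpha')$ for all $k$ if and only if $\alpha'$ is $\mathrm{GL}(2,\Z)$-equivalent to $\alpha$ or to $\overline\alpha$.
\end{thm}

Since the disc in Theorem \ref{main} does not shrink as $N$ grows, we obtain more than a central limit theorem.

\begin{cor}\label{BE}
Assume \eqref{hyp}, and let $\alpha$ be a quadratic irrational. If $g$ is a standard normal variable, then
\[ \sup_{x\in\R}\left|\Pr\left(\frac{V_N-\E V_N}{\sqrt{\Var(V_N)}}\le x\right)-\Pr(g\le x)\right|\ll\frac1{\sqrt{\log N}}. \]
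If $0<t<\sigma^{-2}z_0$, then
\[ \Pr\left(\sigma^2V_N\ge\Lambda_\alpha'(t)\log N\right)=N^{\Lambda_\alpha(t)-t\Lambda_\alpha'(t)+o(1)}. \]
For $-\sigma^{-2}z_0<t<0$ the same holds with $\le$ in place of $\ge$.
\end{cor}

It is suggested in \cite{BO} that the arithmetic of $\mathbb{Q}(\alpha)$ should be visible in other statistics of $\mu_N$. We confirm this for all Wasserstein metrics of finite order. Let $\gamma_p=(\E|g|^p)^{1/p}$.

\begin{thm}\label{allp}
Assume \eqref{hyp}, let $\alpha$ be a quadratic irrational, and let $1\le p<\infty$. Then
\[ \sqrt{\frac N{\log N}}\,W_{\T,p}(\mu_N,\lambda)\to\frac{\gamma_p\sqrt{c_1(\alpha)}}{\sigma}\qquad\textrm{a.s.\ and in }L^2, \]
and
\[ \Var\left(W_{\T,p}(\mu_N,\lambda)\right)\sim\frac{\gamma_p^2c_2(\alpha)}{4\sigma^2c_1(\alpha)}\cdot\frac1N . \]
After standardization by its mean and variance, $W_{\T,p}(\mu_N,\lambda)$ converges in distribution to $g$.
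\end{thm}

We do not determine the largest admissible $z_0$, and we do not treat $p=\infty$.

Section \ref{contextsec} fixes the notation and reviews earlier work. Section \ref{badsec} contains the probabilistic estimates, which hold for all badly approximable $\alpha$. The four results above are deduced from them in Section \ref{quadsec}.

\section{Context}\label{contextsec}

\subsection{Notation}

We write $e(x)=e^{2\pi ix}$, $e_m(x)=e(mx)$ and $\hat f(m)=\int fe_{-m}$. Integrals without limits and the norms $\|f\|_p$ refer to $(\T,\lambda)$, and the spectrum of $f$ is the support of $\hat f$. Norms of random variables are written $\|\cdot\|_{L^q}$. The distance from $x$ to $\Z$ is $\|x\|$, and $\alpha$ is badly approximable if $\inf_{m\ge1}m\|m\alpha\|>0$. Quadratic irrationals have this property.

The constants $c,C>0$ and those implied by $\ll$, $\asymp$, $O$ may depend on $\alpha$, on the law of $X_1$, and on fixed exponents $p,q,k$. The logarithm of a zero-free Laplace transform is the branch which vanishes at $0$.

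\subsection{Probability metrics}

Let $U$ be uniform on $\T$ and independent of the walk. The Markov chain $\xi_n=U+S_n\alpha$ is stationary. Its empirical measure is a rotation of $\mu_N$, so it has the same distance from $\lambda$. Put
\[ \Sigma f=\sum_{n=1}^Nf(\xi_n),\qquad T_m=\Sigma e_m,\qquad Z_m=\frac{T_m}{\pi m\sqrt N}. \]
By a theorem of Graham \cite{GR}, $W_{\T,p}(\mu,\lambda)$ is the distance in $L^p$ from the function $\mu([0,x))-x$ to the constants. Expanding this function in a Fourier series gives
\begin{equation}\label{fourier}
\sqrt N\,W_{\T,p}(\mu_N,\lambda)=\inf_{b\in\R}\|\Delta-b\|_p,\qquad\Delta=\sum_{m\ge1}\re(iZ_me_{-m}),
\end{equation}
and in particular $V_N=\|\Delta\|_2^2=\frac12\sum_{m\ge1}|Z_m|^2$.

\subsection{Lattice random walks on the circle}

Berkes and Borda \cite{BB1} observed a phase transition in the discrepancy of $S_n\alpha$. Walks satisfying \eqref{hyp} with a badly approximable $\alpha$ lie exactly at its threshold. The functional limit theorems of \cite{BB2} require faster mixing and do not apply to them. At the threshold, Wu and Zhu \cite{WZ} proved that $\E W_{\T,p}(\mu_N,\lambda)\asymp\sqrt{(\log N)/N}$ for $1\le p\le2$, and obtained the upper bound $(\log N)^{1-1/p}/\sqrt N$ for $2<p<\infty$.

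The closest earlier work is \cite{BO}, whose arithmetic part builds on Beck \cite{BE}. We follow it in passing from Diophantine sums to zeta values. It also shows that $\E V_N/\log N$ can diverge for a badly approximable $\alpha$, so Theorem \ref{main} does not extend to that class. Our probabilistic argument is independent of the fourth moment computation in \cite{BO}.

The main point is that each dyadic group of the variables $Z_m$ is nearly Gaussian and nearly independent of all more slowly mixing groups. The error is exponentially small in the index of the group, and for small $|z|$ this outweighs the growth or decay of the Laplace transform. Several tools are borrowed. Linearizing a square by an auxiliary Gaussian is the Hubbard--Stratonovich transformation. Bounding exponential moments by the norm of a perturbed transition operator is standard, see e.g.\ \cite{LE}. Lemmas \ref{stein} and \ref{peel} follow the pattern of the Stein--Tikhomirov method. Hermite expansions were applied to spatial averages of Gaussian trigonometric polynomials in \cite{AP}. Apart from the periodic term, Theorem \ref{main} (ii) has the form of mod-$\phi$ convergence \cite{FMN}.

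\section{Random walks with badly approximable numbers}\label{badsec}

In this section $\alpha$ is badly approximable, and $X_1$ is any nonconstant integer-valued random variable. Let $\varphi_m=\E e(mX_1\alpha)$ and $\omega_m=(1-|\varphi_m|^2)^{1/2}$. For $m\ne0$ let
\begin{equation}\label{bm}
b_m=\frac{\omega_m^2}{|1-\varphi_m|^2}=1+\frac{\varphi_m}{1-\varphi_m}+\frac{\varphi_{-m}}{1-\varphi_{-m}},\qquad a_m=\frac{b_m}{2\pi^2m^2}.
\end{equation}
Since $|1-\varphi_m|\ge\omega_m^2/2$, we have $a_m\ll(m\omega_m)^{-2}$. The slowly mixing part of $V_N$ is
\[ V_N(y)=\frac12\sum_{m\ge1,\ \sqrt N\omega_m\le y}|Z_m|^2 . \]

\begin{thm}\label{bad}
There are $z_0,c>0$ such that for all $N\ge1$, $y\ge1$ and $|z|\le z_0$, the numbers $\E e^{zV_N}$ and $\E e^{zV_N(y)}$ are nonzero, $\log\E e^{zV_N(y)}\ll\log(2y)$, and
\begin{align}
\log\E e^{zV_N}&=-\sum_{1\le m\le\sqrt N}\log(1-za_m)+O(1),\label{bad1}\\
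\log\E e^{zV_N}&=\log\E e^{zV_N(y)}-\sum_{m\ge1,\ \sqrt N\omega_m>y}\log(1-za_m)+O(y^{-c}).\label{bad2}
\end{align}
\end{thm}

Thus, without any moment assumption,
\begin{equation}\label{badcum}
\kappa_k(V_N)=(k-1)!\sum_{1\le m\le\sqrt N}a_m^k+O(1).
\end{equation}
The case $k=2$ sharpens \cite[Theorem 4]{BO}. Our second result reduces every finite $p$ to $p=2$.

\begin{thm}\label{compare}
If \eqref{hyp} holds and $1\le p<\infty$, then
\[ \E\left(W_{\T,p}(\mu_N,\lambda)-\gamma_pW_{\T,2}(\mu_N,\lambda)\right)^2\ll\frac1{N(\log N)^{1/4}} . \]
\end{thm}

\subsection{Diophantine sum estimates}

Fix $\varkappa\in[1,2)$; all estimates will be uniform in $\varkappa$. Divide the positive integers into the shells
\[ \B_0=\{m:\sqrt N\omega_m\le\varkappa\},\qquad\B_j=\{m:\varkappa2^{j-1}<\sqrt N\omega_m\le\varkappa2^j\},\quad j\ge1 . \]
The shell $\B_j$ is empty if $2^{j-1}\ge\sqrt N$. For $m\in\B_j$ put $h_m=2^jm/\sqrt N$. Then $m\omega_m\le2h_m$, and $m\omega_m\asymp h_m$ outside $\B_0$.

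\begin{lem}\label{dioph}
\begin{enumerate}
\item[(i)] We have $\omega_{m+s}\le\omega_m+\omega_s$ and $|\varphi_{m+s}-\varphi_m\varphi_s|\le\omega_m\omega_s$. Moreover $\omega_m\gg1/|m|$ for $m\neq0$, and $\#\{1\le m\le M:\omega_m\le\delta\}\ll M\delta$ for all $M,\delta>0$.
\item[(ii)] We have $h_m\gg1$, and for all $j\ge0$ and $H>0$,
\[ \sum_{\substack{m\in\B_j\\h_m\le H}}1\ll H,\qquad\sum_{\substack{m\in\B_j\\h_m\le H}}\frac1{h_m}\ll\log(2+H),\qquad\sum_{\substack{m\in\B_j\\h_m>H}}\frac1{h_m^2}\ll\frac1{1+H}. \]
\item[(iii)] The sum of $(m\omega_m)^{-2}$ is $O(1)$ over each of the following sets: an interval $[M,2M)$ with $M\ge1$; a shell $\B_j$ with $j\ge1$; the set $\B_0\cap[1,\sqrt N]$; the set $(\sqrt N,\infty)\setminus\B_0$.
\end{enumerate}
Parts (ii) and (iii) remain valid with $\|m\alpha\|$ in place of $\omega_m$ throughout.
\end{lem}

\begin{proof}
The identity $\omega_m^2=2\E\sin^2(\pi m(X_1-X_2)\alpha)$ shows that $\omega_m$ is even and subadditive. It also gives $\omega_m\gg\|md\alpha\|\gg1/|m|$, where $d\ne0$ is a fixed point of the support of $X_1-X_2$. The bound for $\varphi_{m+s}-\varphi_m\varphi_s$ is the Cauchy--Schwarz inequality for a covariance. Distinct elements of $\{m\ge0:\omega_m\le\delta\}$ differ by $\gg1/\delta$, and $0$ is one of them. This proves (i).

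The counting estimate gives the first bound in (ii), and hence $h_m\gg1$. The other two follow by dyadic summation. In the same way, $\ll H$ integers $m\in[M,2M)$ satisfy $m\omega_m\le H$, which settles the first set in (iii). The second is covered by (ii), and the third has $O(1)$ elements. If $m\in\B_j$ and $m>\sqrt N$, then $h_m>2^j$, so the fourth sum is $\ll\sum_j2^{-j}$. Only evenness, subadditivity and the bound $\omega_m\gg1/|m|$ were used for (ii) and (iii).
\end{proof}

\subsection{Exponential moments}

Let $P\psi(x)=\E\psi(x+X_1\alpha)$ and $P^*\psi(x)=\E\psi(x-X_1\alpha)$. These operators multiply $\hat\psi(s)$ by $\varphi_s$ and $\varphi_{-s}$, respectively. With $\En(\psi)=\sum_s\omega_s^2|\hat\psi(s)|^2$ we have
\begin{equation}\label{energy}
\|P\psi\|_2^2=\|\psi\|_2^2-\En(\psi),\qquad\En(P\psi)\le\En(\psi),
\end{equation}
and likewise for $P^*$.

\begin{lem}\label{subg}
Let $f=\sum_{j\ge1}f_j$, where $f_j$ is a real trigonometric polynomial with spectrum in $\pm\B_j$. Put $\Theta^2=\sum_j(N2^{-j}\|f_j\|_\infty)^2$. Then $\E e^{\Sigma f}\le e^{C\Theta^2}$.
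\end{lem}

\begin{proof}
By Cauchy--Schwarz, $\|f\|_\infty\ll\Theta/\sqrt N$. This proves the claim if $\Theta\ge\sqrt N$, so suppose that $\Theta<\sqrt N$.

Let $\psi$ be real with $\|\psi\|_2=1$. Put $v=P\psi$, and let $v_j$ be the projection of $v$ to the frequencies $s$ with $\sqrt N\omega_s>\varkappa2^{j-2}$. By subadditivity, the spectrum of $(v-v_j)^2$ does not meet $\pm\B_j$. Hence
\[ \left|\int f_jv^2\right|=\left|\int f_j\left(v^2-(v-v_j)^2\right)\right|\le2\|f_j\|_\infty\|v_j\|_2 . \]
As $\sum_j4^j\|v_j\|_2^2\ll N\En(v)\le N\En(\psi)$, we get $|\int fv^2|\ll\Theta(\En(\psi)/N)^{1/2}$. Using $e^{2f}\le1+2f+C\Theta^2/N$ and \eqref{energy},
\[ \|e^fP\psi\|_2^2\le1-\En(\psi)+O\left(\Theta\sqrt{\frac{\En(\psi)}N}+\frac{\Theta^2}N\right)\le1+O\left(\frac{\Theta^2}N\right). \]
The lemma follows, because $\E e^{\Sigma f}=\int(e^fP)^N1$.
\end{proof}

Apply the lemma to a single frequency, or use $|T_m|\le N$ if $m\in\B_0$. This gives, for every $q<\infty$,
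\begin{equation}\label{Zmoments}
\|Z_m\|_{L^q}\ll1/h_m .
\end{equation}

Let $G_m$, $m\ge1$, be complex random variables whose real and imaginary parts are independent standard normal variables, independent of the chain. We denote expectation over them by $\E_G$. Put $M_j(z)=\E\exp(zV_N(\varkappa2^j))$.

\begin{lem}\label{expmom}
There is $t_0>0$ such that $|M_j(z)|\le e^{C|z|(j+1)}$ for all $j\ge0$ and $|z|\le t_0$.
\end{lem}

\begin{proof}
By Jensen's inequality it is enough to treat $z=t_0$. The contribution of $\B_0$ to $V_N$ is at most $\sum_{\B_0}h_m^{-2}\ll1$. By monotone convergence we may restrict the other shells to a finite set of frequencies, provided that the bounds do not depend on this set. For $t>0$ we have $e^{t|Z_m|^2/2}=\E_G\exp(\sqrt t\,\re(G_mZ_m))$. Lemma \ref{subg} therefore gives
\[ \E\exp\bigg(\frac t2\sum_{l=1}^j\sum_{m\in\B_l}|Z_m|^2\bigg)\le\prod_{l=1}^j\E_Ge^{CtY_l^2},\qquad Y_l=\bigg\|\sum_{m\in\B_l}\frac{\re(G_me_m)}{h_m}\bigg\|_\infty . \]

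Let $H\gg1$ be a power of $2$, and let $\psi$ be the part of the last sum with $H/2<h_m\le H$. Each value $\psi(x)$ is a centered Gaussian with variance $\ll1/H$. By Lemma \ref{dioph} (i), the spectrum of $\psi^2$ has $\ll H$ elements. Thus $\|\psi^2\|_\infty\ll H^{1/2}\|\psi^2\|_2$, and $\|\psi\|_\infty\ll H^{1/4}\|\psi\|_q$ for $q\ge4$. It follows that $(\E_G\|\psi\|_\infty^q)^{1/q}\le C\sqrt q\,H^{-1/4}$ with $C$ independent of $q$. Summing over $H$ gives $\|Y_l\|_{L^q}\le C\sqrt q$. Each factor of the product is therefore at most $2$ when $t$ is a small enough constant.
\end{proof}

\subsection{The characteristic function of exponential sums}

We next prove an approximate Gaussian integration by parts formula for $T_m$. The sum $\Sigma f$ in it need not be close to a Gaussian.

\begin{lem}\label{stein}
Let $m\ne0$, $0<\delta\le\omega_m$ and $K\ge1$. Let $f$ be a real trigonometric polynomial with $\|f\|_\infty\le K\omega_m/\sqrt N$. Suppose that $\omega_{m+m'}\ge\delta$ for every $m'\ne-m$ in its spectrum. Then
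\[ \E\left(T_me^{i\Sigma f}\right)=iNb_m\hat f(-m)\,\E e^{i\Sigma f}+O\left(\frac{K^2}{\delta\omega_m}\right). \]
\end{lem}

\begin{proof}
Define $u_1=v_N=1$, $u_{n+1}=P^*(e^{if}u_n)$ and $v_{n-1}=P(e^{if}v_n)$. These functions are bounded by $1$. By the Markov property, for $1\le n\le N$,
\begin{equation}\label{FK}
\E\left(e_m(\xi_n)e^{i\Sigma f}\right)=\int u_ne^{if}e_mv_n,\qquad\E e^{i\Sigma f}=\int u_ne^{if}v_n .
\end{equation}
Multiplication by $e^{if}$ preserves the $L^2$ norm, so \eqref{energy} telescopes to give
\begin{equation}\label{tele}
\sum_{n=1}^N\En(e^{if}u_n)\le1,\qquad\sum_{n=1}^N\En(u_n)\le1,
\end{equation}
and the same bounds for $v_n$.

Let $\psi^\flat$ denote the projection of $\psi$ to the frequencies $s$ with $\omega_s<\delta/2$, and let $\psi^\sharp=\psi-\psi^\flat$. By \eqref{tele}, $\sum_n(\|u_n^\sharp\|_2+\|v_n^\sharp\|_2)\ll\sqrt N/\delta$. All frequencies $s$ of $u_n^\flat v_n^\flat$ have $\omega_s<\delta$, so the hypotheses give
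\begin{equation}\label{orth}
\int u_n^\flat e_mv_n^\flat=0,\qquad\int u_n^\flat fe_mv_n^\flat=\hat f(-m)\int u_n^\flat v_n^\flat .
\end{equation}

Put $\Xi=iN\hat f(-m)\E e^{i\Sigma f}$, and let $(u_n',v_n')$ stand for any one of $(u_n,v_n)$, $(u_n^\flat,v_n)$, $(u_n,v_n^\flat)$. We claim that
\begin{equation}\label{source}
\sum_{n=1}^N\int u_n'(e^{if}-1)e_mv_n'=\Xi+O\left(\frac{K^2\omega_m}\delta\right).
\end{equation}
Indeed, replace $e^{if}-1$ by $if$ and $(u_n',v_n')$ by $(u_n^\flat,v_n^\flat)$, apply \eqref{orth}, and then replace $\int u_n^\flat v_n^\flat$ by $\int u_ne^{if}v_n$. The total error is $\ll N\|f\|_\infty^2+\|f\|_\infty\sqrt N/\delta\ll K^2\omega_m/\delta$.

It remains to evaluate the sum over $n$ of
\begin{equation}\label{split}
\int u_ne_mv_n=\int u_n^\flat e_mv_n+\int u_ne_mv_n^\flat+\int u_n^\sharp e_mv_n^\sharp ,
\end{equation}
where we used \eqref{orth}. If $s+s'=-m$ and $\omega_s,\omega_{s'}\ge\delta/2$, then $\omega_s\omega_{s'}\ge\delta\omega_m/4$. By Cauchy--Schwarz and \eqref{tele}, the last term in \eqref{split} contributes $O(1/(\delta\omega_m))$ in total.

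Let $I_n=\int u_n^\flat e_mv_n$. For $n<N$ we have $I_n=\int P^*(u_n^\flat e_m)e^{if}v_{n+1}$. Write
\[ P^*(u_n^\flat e_m)=(\varphi_{-m}u_{n+1}^\flat+\psi_n)e_m . \]
Then $\psi_n=\psi_n^\flat$, and for $\omega_s<\delta/2$,
\[ \hat\psi_n(s)=(\varphi_{-s-m}-\varphi_{-s}\varphi_{-m})\hat u_n(s)-\varphi_{-s}\varphi_{-m}\int(e^{if}-1)u_ne_{-s} . \]
Lemma \ref{dioph} (i) shows that $\|\psi_n\|_2\le\omega_m\En(u_n)^{1/2}+\|f\|_\infty$. All frequencies $s$ of $\psi_ne_m$ have $\omega_s\ge\omega_m/2$. Hence, by \eqref{tele},
\[ \sum_{n<N}\left|\int\psi_ne_me^{if}v_{n+1}\right|\le\frac2{\omega_m}\sum_{n<N}\|\psi_n\|_2\,\En(e^{if}v_{n+1})^{1/2}\ll K . \]
Now sum over $n$. The two boundary terms are at most $1$, so \eqref{source} gives
\[ \sum_{n=1}^NI_n=\varphi_{-m}\sum_{n=1}^N\int u_n^\flat e^{if}e_mv_n+O(K)=\varphi_{-m}\bigg(\sum_{n=1}^NI_n+\Xi\bigg)+O\left(\frac{K^2\omega_m}\delta\right). \]
Since $|1-\varphi_{-m}|\ge\omega_m^2/2$, we conclude that
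\[ \sum_{n=1}^NI_n=\frac{\varphi_{-m}}{1-\varphi_{-m}}\,\Xi+O\left(\frac{K^2}{\delta\omega_m}\right). \]
Reversing time interchanges $u$ with $v$ and $P$ with $P^*$. The sum of the middle terms in \eqref{split} therefore satisfies the same formula with $\varphi_m$ in place of $\varphi_{-m}$. Adding \eqref{source} for the pair $(u_n,v_n)$, and using \eqref{FK} and \eqref{bm}, completes the proof.
\end{proof}

\begin{lem}\label{peel}
Let $H,K\ge1$. Let $w_m$, $m\ge1$, be complex numbers with $|w_m|\le K$, and with $w_m=0$ whenever $h_m>H$. Put
\[ \chi_j=\E\exp\bigg(i\sum_{m\in\B_0\cup\cdots\cup\B_j}\re(w_mZ_m)\bigg). \]
Then for every $j\ge1$,
\[ \chi_j=\exp\bigg(-\frac12\sum_{m\in\B_j}a_m|w_m|^2\bigg)\chi_{j-1}+O(K^3H^42^{-j}). \]
\end{lem}

\begin{proof}
Let $f_l=\sum_{m\in\B_l}\re(w_me_m)/(\pi m\sqrt N)$. By Lemma \ref{dioph} (ii), $\sum_m|\hat f_l(m)|\ll KH2^l/N$. For $0\le t\le1$ put $f=f_0+\cdots+f_{j-1}+tf_j$ and $\chi(t)=\E e^{i\Sigma f}$.

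Let $m$ be in the spectrum of $f_j$. Then $\omega_m\asymp2^j/\sqrt N$, so $\|f\|_\infty\ll KH\omega_m/\sqrt N$. Let $m'\ne-m$ be in the spectrum of $f$. If $\omega_{m'}\le\omega_m/2$, then $\omega_{m+m'}\ge\omega_m/2$. Otherwise $|m|,|m'|\le4H/\omega_m$, and so $\omega_{m+m'}\gg\omega_m/H$. Thus Lemma \ref{stein} applies with $\delta\asymp\omega_m/H$, and gives
\[ \chi'(t)=i\sum_m\hat f_j(m)\E\left(T_me^{i\Sigma f}\right)=-t\chi(t)\sum_{m\in\B_j}a_m|w_m|^2+O\left(\frac{KH2^j}N\cdot(KH)^2\frac{HN}{4^j}\right). \]
The claim follows by solving this differential equation on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{bad}}

\begin{proof}[Proof of Theorem \ref{bad}]
Let $j\ge1$, $0\le t\le1$ and $H=2^{j/6}$. In Lemma \ref{peel} take $w_m=\sqrt t\,G_m$ for the $O(jH)$ integers $m\in\B_0\cup\cdots\cup\B_j$ with $h_m\le H$, and $w_m=0$ otherwise. With $K=1+\max|w_m|$ we have $\E_GK^3\ll jH$. For these $m$,
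\[ \E_Ge^{i\re(w_mZ_m)}=e^{-t|Z_m|^2/2},\qquad\E_Ge^{-a_m|w_m|^2/2}=(1+ta_m)^{-1}. \]
By \eqref{Zmoments} and Lemma \ref{dioph} (ii), restoring the terms with $h_m>H$ costs $O(j/H)$. Therefore
\begin{equation}\label{negative}
M_j(-t)-M_{j-1}(-t)\prod_{m\in\B_j}(1+ta_m)^{-1}\ll jH^52^{-j}+j/H\ll2^{-j/7}.
\end{equation}

Consider the entire functions
\[ F_j(z)=M_j(z)\prod_{m\in\B_1\cup\cdots\cup\B_j}(1-za_m),\qquad j\ge0, \]
and let $0<r\le\min\{t_0,1\}$. By Lemmas \ref{dioph} (iii) and \ref{expmom}, $F_j-F_{j-1}\ll e^{Crj}$ in the disc $|z|\le r$. By \eqref{negative}, $F_j-F_{j-1}\ll e^{Crj}2^{-j/7}$ on the segment $[-r,0]$. In the disc slit along this segment, the harmonic measure of the slit is at least an absolute constant $\vartheta>0$ at all points with $|z|\le r/2$. The two-constants theorem \cite[Section 4.3]{RA} gives
\[ F_j(z)-F_{j-1}(z)\ll e^{Crj}2^{-\vartheta j/7},\qquad|z|\le r/2 . \]
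As $C$ and $\vartheta$ do not depend on $r$, we can fix $r$ so small that the right-hand side is at most $2^{-cj}$.

For fixed $N$ the sequence $F_j$ is eventually constant; call its final value $F_\infty$. We have shown that $F_j\ll1$ and $F_\infty-F_j\ll2^{-cj}$ for $|z|\le r/2$, uniformly in $N$ and $j$. Since $F_j(0)=1$, the Schwarz lemma gives $z_0>0$ such that $|F_j-1|\le1/2$ in $|z|\le z_0$ for all $j\le\infty$. We may also assume that $z_0\sup_ma_m\le1/2$.

In this disc the $M_j$ have no zeros, $\log F_j\ll1$, and $\log F_\infty-\log F_j\ll2^{-cj}$. Writing $y=\varkappa2^j$, we obtain the bound for $\log\E e^{zV_N(y)}$ and formula \eqref{bad2}. Formula \eqref{bad1} follows from $\log F_\infty\ll1$ and Lemma \ref{dioph} (iii).
\end{proof}

\subsection{Proof of Theorem \ref{compare}}

\begin{proof}[Proof of Theorem \ref{compare}]
Let $N$ be large, $\ell=\log N$ and $H=\exp((\log\ell)^2)$, and choose an integer $J$ with $2^J\asymp H^5$. We call a quantity negligible if it is $O(\ell^{-q})$ for every $q$.

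\emph{Step 1: truncation.} Split the series \eqref{fourier} as $\Delta=Y+R+R'$. Here $R'$ contains the terms with $h_m>H$. Of the remaining terms, $R$ contains those in shells $j\le J$, and $Y$ those in shells $j>J$. By \eqref{Zmoments} and Lemma \ref{dioph} (ii), in every $L^q$ the variable $\|R\|_\infty$ has norm $\ll(\log\ell)^4$, and $\|Y\|_\infty$ has norm $\ll\ell^2$.

Similarly, $\E\|R'\|_2^2\ll\ell/H$. For $q\ge2$, the Hausdorff--Young inequality and $|Z_m|\le\sqrt N/m$ give $\|R'\|_q\le\sum_{m\le N^q}|Z_m|+O(1)$. Hence $(\E\|R'\|_q^q)^{1/q}\ll\ell^2$. By interpolation, $\E\|R'\|_q^q$ is negligible for every $q$, so we may discard $R'$.

Under \eqref{hyp} we have $b_m\sim(\pi\sigma\|m\alpha\|)^{-2}$ as $\|m\alpha\|\to0$. Thus $a_m\gg1$ at the large denominators of the convergents of $\alpha$. Together with Lemma \ref{dioph} (iii), this gives $\sum_{m\le\sqrt N}a_m\asymp\ell$. Let $\mathcal M$ be the set of indices occurring in $Y$, and put
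\[ s^2=\sum_{m\in\mathcal M}a_m=\sum_{m\le\sqrt N}a_m+O(J)\asymp\ell,\qquad y=Y/s,\qquad r=R/s . \]
By \eqref{badcum}, $\|V_N-s^2\|_{L^q}\ll s$. As the spectra of $Y,R,R'$ are disjoint, $\|y\|_2^2-1$ has norm $\ll1/s$ in every $L^q$.

\emph{Step 2: two-point distributions.} Let $\varrho(x)=s^{-2}\sum_{m\in\mathcal M}a_m\cos(2\pi mx)$. Given $x_1,x_2\in\T$, let $(g_1,g_2)$ be a Gaussian vector with standard marginals and correlation $\varrho(x_1-x_2)$. Apply Lemma \ref{peel} for all $j>J$, with $w_m=i(t_1e(-mx_1)+t_2e(-mx_2))/s$ on $\mathcal M$ and $w_m=0$ elsewhere. It shows that the characteristic functions of $(y(x_1),y(x_2))$ and $(g_1,g_2)$ differ by $O((1+|t|)^3/H)$ at $t=(t_1,t_2)$.

Add to each vector an independent centered Gaussian vector with covariance $H^{-1/4}I$. By Fourier inversion the resulting densities differ by $O(H^{-3/8})$. Integrating over the disc of radius $H^{1/8}$ shows that their total variation distance is negligible. The two original vectors can therefore be coupled so that their distance is negligible outside an event of negligible probability, uniformly in $x_1,x_2$.

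Let $f(t)=|t|^p$, with $f'(0)=0$. We have the elementary inequality
\begin{equation}\label{fprime}
|f'(t)-f'(t')|\ll(|t|+|t'|)^{p-1}\min\left\{1,\frac{|t-t'|}{|t+t'|}\right\}.
\end{equation}
Suppose that $F$ is a fixed polynomial, or $f$, or a translate of $f'$ by at most $1$. The moments of $y(x)$ grow at most like powers of $\ell$, and $g_1,g_2$ have bounded densities. Hence in our coupling $F(y(x_k))-F(g_k)$ is negligible in every $L^q$, for $k=1,2$. In particular $\E|y(x)|^q\ll1$.

\emph{Step 3: spatial averages.} The function $s^2\varrho$ consists of $O(\ell)$ dyadic blocks of frequencies, each uniformly bounded by Lemma \ref{dioph} (iii). The Littlewood--Paley inequality gives $\|s^2\varrho\|_3\ll\sqrt\ell$, that is, $\int|\varrho|^3\ll s^{-3}$.

If $F$ is orthogonal to all quadratic polynomials with respect to the Gaussian measure, its Hermite expansion gives $|\E F(g_1)F(g_2)|\le|\varrho(x_1-x_2)|^3\E F(g_1)^2$. This applies to
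\[ F(t)=f(t)-\gamma_p^p\left(1+\tfrac p2(t^2-1)\right)\qquad\textrm{and}\qquad F(t)=f'(t)-p\gamma_p^p\,t . \]
Integrating in $x_1,x_2$, and using Step 2 and $\int y=0$, we get
\begin{equation}\label{hermite}
\left\|\int f(y)-\gamma_p^p\left(1+\tfrac p2(\|y\|_2^2-1)\right)\right\|_{L^2}+\left\|\int f'(y)\right\|_{L^2}\ll s^{-3/2}.
\end{equation}

The spectrum of $r$ lies in $|m|\ge M$ for some $M\asymp2^{-J}\sqrt N$. For $|x|\le1/M$,
\[ s^2(1-\varrho(x))\ll\sum_{m\le M}a_m\frac{m^2}{M^2}+\sum_{j>J}\ \sum_{m\in\B_j,\ m>M}a_m\ll1 \]
by Lemma \ref{dioph}, since $h_m\gg2^{j-J}$ in the last sum. Using \eqref{fprime} and the independence of $g_1+g_2$ and $g_1-g_2$, we deduce that
\[ \E|f'(y(x_1))-f'(y(x_2))|^2\ll1/s\qquad\textrm{if }\|x_1-x_2\|\le1/M . \]
Let $\Pi$ be the projection to the frequencies $|m|\ge M$. For these frequencies $M\int_0^{1/M}|e(mx)-1|^2\,\mathrm dx\gg1$, so Parseval's formula gives the first of the estimates
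\begin{equation}\label{high}
\E\|\Pi f'(y)\|_2^2\ll1/s,\qquad\E\|f'(y+\tau)-f'(y-\tau)\|_2^2\ll\tau .
\end{equation}
The second, in which $\tau=s^{-7/8}$, follows from \eqref{fprime} and Step 2.

\emph{Step 4: conclusion.} By the moment bounds above, the event
\[ \|r\|_\infty\le\tau,\qquad\left|\|y\|_2^2-1\right|\le\tau,\qquad\|y\|_p\le s^{1/8} \]
fails with negligible probability. Its complement makes a negligible contribution by Cauchy--Schwarz, so we work on this event.

The infimum $I=\inf_b\int f(y+r-b)$ is attained at some $b$ with $|b|\le2\|y+r\|_p\ll s^{1/8}$. We use convexity at this $b$ for the lower bound, and at $0$ for the upper bound:
\[ -b\int f'(y)\le I-\int f(y)-\int f'(y)r\le\tau\int\left(f'(y+\tau)-f'(y-\tau)\right). \]
Moreover $|\int f'(y)r|\le\tau\|\Pi f'(y)\|_2$, and $\|y+r\|_2^p=1+\frac p2(\|y\|_2^2-1)+O(\tau^2)$. By \eqref{hermite} and \eqref{high}, the difference $I-\gamma_p^p\|y+r\|_2^p$ has $L^2$ norm $\ll s^{-5/4}$ on our event. Since $\|y+r\|_2\gg1$ there, the same is true of $I^{1/p}-\gamma_p\|y+r\|_2$. Multiplying by $s\asymp\sqrt\ell$ and using \eqref{fourier} proves the theorem.
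\end{proof}

\section{Random walks with quadratic irrationals}\label{quadsec}

From now on \eqref{hyp} holds, and $\alpha$ is a quadratic irrational.

\subsection{Diophantine sums and the moment condition}

We compare $a_m$ with
\[ a_m^*=\frac1{2\pi^4\sigma^2m^2\|m\alpha\|^2}\qquad\textrm{and}\qquad a(\eta)=\frac{(\alpha-\overline\alpha)^2}{2\pi^4\sigma^2(\eta\overline\eta)^2},\quad\eta\in A\setminus\{0\}. \]
Both are bounded, and we decrease $z_0$ so that $z_0a_m^*$ and $z_0a(\eta)$ are at most $1/2$.

The map $m\mapsto\eta=\|m\alpha\|$ is a bijection from the positive integers to $A\cap(0,1/2)$, and $|\overline\eta|=m|\alpha-\overline\alpha|+O(\eta)$. Consequently
\begin{equation}\label{astar}
a_m^*=a(\|m\alpha\|)+O(m^{-2}).
\end{equation}
As $a(\varepsilon\eta)=a(\eta)$, it follows that the measure $\sum_{\eta>0}a(\eta)\delta_\eta$ is locally finite on $(0,\infty)$. In particular the series \eqref{Lambda} converges. For every $x>0$,
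\begin{equation}\label{period}
-\sum_{\eta\in A\cap[x,\varepsilon x)}\log(1-za(\eta))=2\Lambda_\alpha(z/\sigma^2)\log\varepsilon .
\end{equation}
By Lemma \ref{dioph} (iii) for $\|m\alpha\|$, the sum of $a_m^*$ over the symmetric difference of $\{m\le\sqrt N\}$ and $\{\|m\alpha\|>N^{-1/2}\}$ is bounded. Thus \eqref{astar} and \eqref{period} give the following form of \cite[Theorem 11]{BO}:
\begin{equation}\label{starsum}
-\sum_{m\le\sqrt N}\log(1-za_m^*)=\Lambda_\alpha(z/\sigma^2)\log N+O(1),\qquad|z|\le z_0 .
\end{equation}

\begin{lem}\label{moment}
There are bounded numbers $\theta_m\ge0$ such that $a_m=a_m^*(1+\theta_m)+O(m^{-2})$ and $\sum_{m\le\sqrt N}a_m^*\theta_m=o(\log N)$. For each $k\ge1$, the series $\sum_m(a_m^*)^k\theta_m$ converges if and only if $\E(X_1^2\log(2+|X_1|))<\infty$.
\end{lem}

\begin{proof}
For $0<t\le\pi$ write $1-\E e^{itX_1}=\frac12\sigma^2t^2(1-v+iw)$ with real $v=v(t)$ and $w=w(t)$. We have $\cos x-1+x^2/2\asymp x^2\min\{x^2,1\}$ and $x-\sin x\ll x^2\min\{|x|,1\}$. Since $\E X_1=0$, this gives
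\[ v\asymp\E\left(X_1^2\min\{t^2X_1^2,1\}\right),\qquad w\ll\E\left(X_1^2\min\{|tX_1|,1\}\right). \]
Both tend to $0$ with $t$. Splitting at $|X_1|=K$ and applying Cauchy--Schwarz, we get $w^2\ll K^2t^2+v\,\E(X_1^2;|X_1|>K)$. For small $t=2\pi\|m\alpha\|$, formula \eqref{bm} gives
\[ \frac{a_m}{a_m^*}=\frac{1-v}{(1-v)^2+w^2}-\frac{\sigma^2t^2}4=1+v+O(v^2+w^2+t^2). \]
Fixing a large $K$, we find that $v/2-Ct^2\le a_m/a_m^*-1\le2v+Ct^2$ for small $t$. After increasing $C$ this holds for all $t\le\pi$, because $\E e^{itX_1}\ne1$ on $(0,\pi]$ by \eqref{hyp}. We obtain the required representation with $\theta_m\asymp\E(X_1^2\min\{X_1^2\|m\alpha\|^2,1\})$.

For nonzero integers $x$ we claim that
\[ \sum_{m\ge1}(a_m^*)^k\min\{x^2\|m\alpha\|^2,1\}\asymp\log(2+|x|). \]
The terms $m\le|x|$ give $O(\log(2+|x|))$ by Lemma \ref{dioph} (iii). In a block $M\le m<2M$ with $M\ge|x|$, bound the minimum by $(|x|\|m\alpha\|)^{1/2}$. The same counting argument shows that the block contributes
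\[ \ll(|x|/M)^{1/2}\sum_{M\le m<2M}(m\|m\alpha\|)^{-3/2}\ll(|x|/M)^{1/2}. \]
This proves the upper bound. Each denominator $m\le|x|$ of a convergent of $\alpha$ contributes $\gg1$, which proves the lower bound.

Now put $x=X_1$, multiply by $X_1^2$ and take expectations. This gives the convergence criterion. It also gives
\[ \sum_{m\le\sqrt N}a_m^*\theta_m\ll\E\left(X_1^2\min\{\log(2+|X_1|),\log N\}\right)=o(\log N) \]
by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from \eqref{bad1}, \eqref{starsum} and Lemma \ref{moment}. Comparing Taylor coefficients in the same formulas gives
\[ \kappa_k(V_N)-\frac{c_k(\alpha)}{\sigma^{2k}}\log N=(k-1)!\sum_{m\le\sqrt N}(a_m^*)^k\left((1+\theta_m)^k-1\right)+O(1), \]
and Lemma \ref{moment} yields (iii).

Assume the moment condition of (ii). By Lemma \ref{moment} and \eqref{astar}, the series
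\[ \Upsilon(z)=\sum_{m\ge1}\left(\log(1-za(\|m\alpha\|))-\log(1-za_m)\right) \]
converges absolutely and uniformly for $|z|\le z_0$. Fix $u\in\R$, and let $N\to\infty$ along any sequence for which there are integers $\nu$ with $\log N-2\nu\log\varepsilon\to u$. Fix a large $b\notin A$, and put $y=2\pi\sigma e^{u/2}b$. We evaluate the two main terms in \eqref{bad2}.

Label each $m$ by $\eta=\varepsilon^\nu\|m\alpha\|\in A$. For fixed $\eta$ we have $m/\sqrt N\to e^{-u/2}|\overline\eta|/|\alpha-\overline\alpha|$. The integers with $\sqrt N\omega_m\le y$ satisfy $m\gg\sqrt N/y$. Since $|\E e(xX_1)|=1$ at only finitely many $x\in\T$, they fall into two classes.

In the first class $\|m\alpha\|\gg1$, so $|1-\varphi_m|\gg1$ and $\E|T_m|^2\ll N$. Thus $\E|Z_m|^2$ and $a(\|m\alpha\|)$ are $O(m^{-2})$, and their sums over this class tend to $0$. In the second class $\|m\alpha\|\to0$ uniformly, and $\omega_m\sim2\pi\sigma\|m\alpha\|$. The condition $\sqrt N\omega_m\le y$ then reads $\eta\le b+o(1)$.

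Let $B(t)$ be standard Brownian motion. By Donsker's theorem, the variables $|Z_m|^2/2$ with finitely many fixed labels $\eta$ converge jointly in distribution to
\[ U_\eta(u)=\frac{e^u(\alpha-\overline\alpha)^2}{2\pi^2\overline\eta^2}\left|\int_0^1e\left(\sigma e^{u/2}\eta B(t)\right)\mathrm dt\right|^2 . \]
By $|Z_m|\le\sqrt N/m$ and Lemma \ref{dioph} (i), we have $V_N(y)\ll y^2$, and the terms $m>H\sqrt N$ contribute $O(y/H)$ to $V_N(y)$. The other terms of the second class have bounded $\eta$ and $\overline\eta$, so their labels lie in a fixed finite set. Hence $V_N(y)$ converges in distribution to $\sum_{\eta\in A\cap(0,b)}U_\eta(u)$. The Laplace transforms converge locally uniformly. By Theorem \ref{bad} they are bounded away from zero on $|z|\le z_0$, so their logarithms converge uniformly there.

As $b\notin A$, the second main term in \eqref{bad2} equals
\[ \Upsilon(z)-\sum_{\eta\in A\cap(b,\varepsilon^\nu/2)}\log(1-za(\eta))+o(1)=\Upsilon(z)+C_b(z)+2\nu\Lambda_\alpha(z/\sigma^2)\log\varepsilon+o(1), \]
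where $C_b(z)$ depends only on $b,z,\alpha,\sigma$ by \eqref{period}. Altogether, $\log\E e^{zV_N}-\Lambda_\alpha(z/\sigma^2)\log N$ equals
\begin{equation}\label{limit}
\Upsilon(z)+C_b(z)-u\Lambda_\alpha(z/\sigma^2)+\log\E\exp\bigg(z\sum_{\eta\in A\cap(0,b)}U_\eta(u)\bigg)+o(1)+O(y^{-c}).
\end{equation}
Since $b$ can be arbitrarily large, our sequence is uniformly Cauchy on the disc. Call its limit $\Psi(z,u)$.

Interlacing two sequences shows that the limit depends only on $u$ modulo $2\log\varepsilon$. Every $u$ arises from some sequence, so a diagonal argument shows that $\Psi(\cdot,u)$ is continuous in $u$ in the uniform norm. Compactness of $\R/(2\log\varepsilon)\Z$ then gives the expansion in (ii) along all $N$.

It remains to show that $\Psi_1$ is not constant. A direct computation gives
\[ \E U_\eta(u)=a(\eta)\psi(x_\eta e^u),\qquad x_\eta=2\pi^2\sigma^2\eta^2,\qquad\psi(x)=\int_0^1(1-e^{-xt})\,\mathrm dt . \]
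Take the coefficient of $z$ in \eqref{limit} at $u$ and at $0$, subtract, and let $b\to\infty$. We get
\[ \Psi_1(u)-\Psi_1(0)+\frac{c_1(\alpha)}{\sigma^2}u=\sum_{\eta\in A,\ \eta>0}a(\eta)\left(\psi(x_\eta e^u)-\psi(x_\eta)\right). \]
The derivative of the right-hand side is the convolution of the kernel $e^u\psi'(e^u)\ll e^{-|u|}$ with the periodic measure $\sum_\eta a(\eta)\delta_{-\log x_\eta}$. This measure is atomic and nonzero, so it has a nonzero Fourier coefficient at some nonzero frequency. The Fourier transform of the kernel is
\[ \int_0^\infty x^{it}\psi'(x)\,\mathrm dx=\frac{\Gamma(1+it)}{1-it}, \]
which has no real zeros. The convolution is therefore not constant, and neither is $\Psi_1$.
\end{proof}

Formula \eqref{limit} shows that $\Psi-\Upsilon$ depends on the law of $X_1$ only through $\sigma$. Compare the simple random walk with the walk whose steps take the values $0,\pm1,\pm2$, each with probability $3/8,1/4,1/16$, respectively. Both are symmetric with $\sigma=1$. The second has a strictly larger $\varphi_m$, and hence a strictly larger $a_m$, for every $m\ge1$. Their functions $\Psi_k$ thus differ by a nonzero constant, and cannot both vanish identically. This proves the claim made after \eqref{cumulants}.

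\subsection{Proof of Corollary \ref{BE} and Theorem \ref{allp}}

\begin{proof}[Proof of Corollary \ref{BE}]
By Theorem \ref{main}, $\log\E e^{zV_N}\ll\log N$ on a fixed disc, and $\Var(V_N)\asymp\log N$. Taylor's formula shows that the characteristic function of the standardized variable is $\exp(-t^2/2+O(|t|^3/\sqrt{\log N}))$ for $|t|\le c\sqrt{\log N}$. Esseen's smoothing inequality gives the first claim.

The upper bound in the second claim is Markov's inequality for $e^{t\sigma^2V_N}$. For the lower bound, let $t<t'<\sigma^{-2}z_0$, and tilt the probability measure by $e^{t'\sigma^2V_N}$. Under the tilted measure $\sigma^2V_N$ has mean $(\Lambda_\alpha'(t')+o(1))\log N$ and variance $O(\log N)$. As $\Lambda_\alpha'(t')>\Lambda_\alpha'(t)$, Chebyshev's inequality shows that the probability in question is at least $N^{\Lambda_\alpha(t')-t'\Lambda_\alpha'(t')+o(1)}$. Now let $t'\to t$. Negative $t$ is treated in the same way.
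\end{proof}

\begin{proof}[Proof of Theorem \ref{allp}]
Let $v=\E V_N$. We have
\[ \sqrt{V_N}=\sqrt v+\frac{V_N-v}{2\sqrt v}+O\left(\frac{(V_N-v)^2}{v^{3/2}}\right),\qquad\|V_N-v\|_{L^q}\ll\sqrt{\log N}. \]
Together with Theorem \ref{compare} this gives
\[ \left\|\sqrt N\,W_{\T,p}(\mu_N,\lambda)-\gamma_p\sqrt v-\gamma_p\frac{V_N-v}{2\sqrt v}\right\|_{L^2}\ll(\log N)^{-1/8}. \]
All claims except almost sure convergence now follow from Theorem \ref{main} and Corollary \ref{BE}. We also see that $\sqrt{N/\log N}\,W_{\T,p}(\mu_N,\lambda)$ deviates from its limit by more than a fixed amount with probability $O((\log N)^{-5/4})$. By Borel--Cantelli, it converges a.s.\ along $N_j=\lfloor(1+\delta)^j\rfloor$ for any fixed $\delta>0$.

Let $\mathcal D(n,n')$ be $n'-n$ times the $W_{\T,p}$ distance from $\lambda$ to the empirical measure of $\xi_{n+1},\ldots,\xi_{n'}$. By \eqref{fourier}, $|\mathcal D(0,n')-\mathcal D(0,n)|\le\mathcal D(n,n')$. By rotation invariance, $\mathcal D(n,n')$ is independent of $X_1,\ldots,X_n$ and has the law of $\mathcal D(0,n'-n)$.

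Take $x=C\sqrt{T\log T}$ with $C$ so large that $\E\mathcal D(0,n)\le x/2$ for all $n\le T$. Stopping at the first passage above $2x$, as in Ottaviani's inequality, gives
\[ \Pr\left(\max_{n\le T}\mathcal D(0,n)>2x\right)\le2\Pr(\mathcal D(0,T)>x)\ll(\log T)^{-5/4}. \]
Apply this with $T=N_{j+1}-N_j$. Almost surely, for all large $j$,
\[ \max_{N_j\le n\le N_{j+1}}\mathcal D(N_j,n)\le3C\sqrt{\delta N_j\log N_j}. \]
Letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

\subsection{Computing the constants $c_k(\alpha)$}\label{constsec}

The norm of the module $A$ is $\mathrm N(A)=|\alpha-\overline\alpha|/\sqrt D$. The form $Q(x,y)=(x-y\alpha)(x-y\overline\alpha)/\mathrm N(A)$ is integral and primitive, with discriminant $D$. The zeta function of $A$ is the meromorphic continuation of
\[ \zeta(A,s)=\sum_{\eta\in A\cap[1,\varepsilon),\ \overline\eta>0}\left(\frac{\mathrm N(A)}{\eta\overline\eta}\right)^s,\qquad\re\,s>1 . \]
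For $w\in\mathbb{Q}(\alpha)$ with $w\overline w<0$, define $\zeta(wA,s)$ in the same way, with $\mathrm N(wA)=|w\overline w|\mathrm N(A)$. We use the functional equation of Kramer \cite{KR} (see also \cite{VZ,BO}): for integers $k\ge1$,
\begin{equation}\label{kramer}
\zeta(A,2k)+\zeta(wA,2k)=\frac{2^{4k-1}\pi^{4k}}{D^{2k-1/2}((2k-1)!)^2}\,\zeta(A,1-2k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{constants}]
The sum in \eqref{Lambda} runs over the nonzero elements of $A$ modulo multiplication by $\pm\varepsilon^{\Z}$. Expand the logarithms and separate the terms according to the sign of $\eta\overline\eta$. This gives
\[ c_k(\alpha)=\frac{(k-1)!\,D^k}{2(2\pi^4)^k\log\varepsilon}\left(\zeta(A,2k)+\zeta(wA,2k)\right), \]
and \eqref{kramer} yields the formula.

Conjugation does not change $\Lambda_\alpha$. If $\alpha'=(r\alpha+s)/(t\alpha+u)$ with integers satisfying $ru-st=\pm1$, put $\beta=t\alpha+u$. Then $\Z+\Z\alpha'=\beta^{-1}A$ and $|\alpha'-\overline{\alpha'}|=|\alpha-\overline\alpha|/|\beta\overline\beta|$, so $\Lambda_{\alpha'}=\Lambda_\alpha$.

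Conversely, suppose that $\Lambda_{\alpha'}=\Lambda_\alpha$, and let $Q'$ and $D'$ be the form and the discriminant of $\alpha'$. The derivative of $\Lambda_\alpha$ is meromorphic in the plane, and its poles are exactly the nonzero numbers $2\pi^4Q(x,y)^2/D$ with $x,y\in\Z$. Hence $|Q|/\sqrt D$ and $|Q'|/\sqrt{D'}$ take the same values on $\Z^2$. By primitivity these values generate the additive groups $D^{-1/2}\Z$ and $D'^{-1/2}\Z$, so $D=D'$.

A primitive indefinite form of nonsquare discriminant represents infinitely many primes \cite{WE}. Let $q$ be an odd prime represented by $Q$. After changing the sign of $Q'$ if necessary, it is also represented by $Q'$. Both forms are then equivalent to forms $qx^2+bxy+cy^2$ with $b^2\equiv D\pmod{4q}$. This congruence determines $b$ modulo $2q$ up to sign. Thus $Q$ and $Q'$ are $\mathrm{GL}(2,\Z)$-equivalent, and $\alpha'$ is equivalent to one of the roots $\alpha,\overline\alpha$ of $Q(x,1)$.
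\end{proof}

For the golden ratio we have $D=5$ and $\varepsilon=\phi^2$, and $\zeta(A,s)$ is the Dedekind zeta function of $\mathbb{Q}(\sqrt5)$. Its values at $-1,-3,-5$ are $1/30$, $1/60$, $67/630$, which give the constants displayed in the introduction.

\end{document}
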